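\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cX{{\mathcal X}}
\def\Br{\mathrm{Br}}
\def\Gal{\mathrm{Gal}}
\def\pr{\mathrm{pr}}

\begin{document}
\title[Rational multisections]{Rational multisections of conic bundles with rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit conic bundles over $\bC(b_1,b_2)$, with rational points and with a fixed splitting field, that have rational multisections of degree $4$ over every large overfield, but none of degree less than $cn^{4/3}$ over the ground field. Here $2n$ is the number of singular fibers. Whether these surfaces are unirational remains open.
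\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $k$ be a field of characteristic zero and $X\to\bP^1_t$ a conic bundle over $k$ with $X(k)\neq\emptyset$. It is an old problem, originating in work of Iskovskikh \cite{Isk}, to decide whether $X$ is unirational over $k$.

Write $\alpha\in\Br(k(t))$ for the class of the generic fiber. Then $X$ is unirational if and only if there is a {\em splitting substitution}, i.e., a nonconstant $f\in k(u)$ with $f^*\alpha=0$. Geometrically, this is a multisection parametrized by $\bP^1_k$. Serre \cite[Appendix to Chapter II]{Serre} considered the same problem for Brauer classes that vanish at a rational point. Splitting substitutions are known to exist in two main situations:
\begin{itemize}
\item when there are few singular fibers: see Mestre \cite{Mestre} for four, and Koll\'ar--Mella \cite{KM} for at most seven;
\item when $k$ is {\em large} \cite{Pop}, i.e., every smooth $k$-curve with a rational point has infinitely many: see Yanchevski\u\i\ \cite{Yan} and Koll\'ar \cite{Kol}.
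\end{itemize}
Fields that are henselian for a nontrivial valuation are large.

Over large fields the number of singular fibers plays no role. If these fibers lie over rational points, and their components are defined over an extension of degree $\delta$, then one can take $\deg(f)=\delta$; we recall the argument in Section~\ref{sect:final}. So there are two statements that one could hope to extend to all fields:
\begin{itemize}
\item {\bf (U)}: a splitting substitution exists;
\item {\bf (BU)}: a splitting substitution exists, of degree bounded in terms of $\delta$.
\end{itemize}

We show that {\bf (BU)} is false, already for $\delta=4$. It remains false if the bound is allowed to grow linearly with the number of singular fibers. We do {\em not} settle {\bf (U)}.

\begin{theo}
\label{thm:main}
Let $k=\bC(b_1,b_2)$ and let $n\ge 6$ be even. Let $P_1,P_2\in\bC[t]$ be polynomials of degree $n$, with $P_1P_2$ squarefree, and $X\to\bP^1_t$ the smooth projective conic bundle
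$$
x^2=b_1P_1(t)\,y^2+b_2P_2(t)\,z^2 .
$$
It has $2n$ singular fibers. Their singular points are $k$-rational, and their components are defined over $k(\sqrt{b_1},\sqrt{b_2})$. Moreover:
\begin{enumerate}
\item over every large field $K\supset k$ there is a splitting substitution of degree $4$;
\item every splitting substitution over $k$ has degree at least
$$
\Big(\frac{n-4}{900}\Big)^{4/3};
$$
\item if a smooth fiber $X_t$, $t\in\bP^1(k)$, has a $k$-point, then $t$ is a rational function of $b_1,b_2$ of degree at least
$$
\Big(\frac{n-4}{160}\Big)^{2}.
$$
\end{enumerate}
\end{theo}

By (1), the bound in (2) cannot be obtained by passing to a henselization or a completion of $k$. We are not aware of an earlier obstruction to {\bf (BU)}. The closest results that we know are the following. Scavia, Tschinkel, and Zhang \cite[Proposition 3.1]{STZ} use two independent residues, each occurring at four points, to confine rational curves on a conic bundle over a valued field to residue discs. We use the same pattern of residues, but our argument is global. Diller, Ji, and Riedl \cite{DJR} exclude rational multisections of degree two on certain conic bundles over the complex plane.

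The main ingredient is a uniform version of Bertini's irreducibility theorem. Let $f\in\bC(s)(u)$ have degree $m\ge1$ in $u$. We call $f$ {\em primitive} if $\bC(f)$ is algebraically closed in $\bC(s,u)$. For $a\in\bP^1(\bC)$ write $f^*(a)=\sum_j\mu_jp_j$, with distinct closed points $p_j\in\bP^1_{\bC(s)}$, and put
\begin{equation}
\label{eqn:pi}
w_j:=\frac{\mu_j\deg(p_j)}{m},\qquad
\pi_a(f):=\sum_j w_j(1-w_j),\qquad
\Pi(f):=\sum_{a}\pi_a(f).
\end{equation}
For primitive $f$, almost all $\pi_a(f)$ vanish.

\begin{theo}
\label{thm:bertini}
Let $f\in\bC(s)(u)$ be primitive, of degree $m$ in $u$. Then
$$
\Pi(f)\le 450\,m^{3/4}.
$$
If the Galois group of $\bC(s,u)/\bC(s,f)$ is doubly transitive, then
$$
\Pi(f)\le 56\,m^{1/2}.
$$
\end{theo}

The classical bounds for reducible members of a pencil, due to Ruppert \cite{Rup}, Lorenzini \cite{Lor}, and Vistoli \cite{Vis}, are quadratic in the total degree. In Theorem~\ref{thm:bertini} the degree in $s$ does not appear. This is essential for us, since the coefficients of a substitution may have arbitrary height.

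The proof compares two estimates. An Euler characteristic count, as in \cite{Vis}, shows that the components of reducible fibers cannot meet too often. The Hodge index theorem, applied to the diagonal in a fiber square, shows that they cannot meet too rarely. Index inequalities on fiber products appear in Kulikov's work on Chisini's conjecture \cite{Kul} and in the study of heights of diagonal cycles \cite{GS,Zhang}.

The paper is organized as follows. Section~\ref{sect:gene} collects facts on residues, monodromy, and intersection numbers. The two estimates are proved in Sections~\ref{sect:vert} and~\ref{sect:diag}. In Section~\ref{sect:red} we deduce Theorem~\ref{thm:bertini}, by induction on systems of imprimitivity. Theorem~\ref{thm:main} is proved in Section~\ref{sect:final}.

\section{Generalities}
\label{sect:gene}

All fields have characteristic zero.

\subsection*{Residues}

A class $\alpha\in\Br(k(t))[2]$ has a residue
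$$
\partial_a(\alpha)\in k(a)^\times/k(a)^{\times2}
$$
at each closed point $a\in\bP^1_k$. It comes from $\Br(k)$ if and only if all residues vanish. If $f\in k(u)$ maps $p$ to $a$ with ramification index $e$, then
\begin{equation}
\label{eqn:res}
\partial_p(f^*\alpha)=\partial_a(\alpha)^{e}\quad\text{in}\quad k(p)^\times/k(p)^{\times2}.
\end{equation}
See \cite[Chapter 6]{GSz} for these facts.

\subsection*{Irreducibility and fixed points}

We will use two standard results.

\begin{itemize}
\item {\em Bertini's theorem} \cite[Th\'eor\`eme 6.3]{Jou}: if $Y$ is an irreducible complex variety and $Y\to\bP^2$ is a dominant morphism, then the preimage of a general line is irreducible.
\item {\em Going down} \cite[Proposition A.2]{RY}: if a finite abelian group acts on complex varieties $Y$ and $Y'$, with $Y'$ proper, if $Y$ has a smooth fixed point, and if there is an equivariant rational map $Y\dashrightarrow Y'$, then $Y'$ has a fixed point.
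\end{itemize}

\subsection*{Monodromy}

Let $f\in\bC(s)(u)$ be primitive of degree $m$, and put $t=f$. Let $\Gamma$ be the Galois group of a normal closure of $\bC(s,u)/\bC(s,t)$. It acts transitively on the set $\Omega$ of the $m$ conjugates of $u$.

For $a\in\bP^1(\bC)$, choose a decomposition group $\Gamma_a\subseteq\Gamma$ of the place $t=a$ of $\bC(s)(t)$. The $\Gamma_a$-orbits on $\Omega$ correspond to the points $p_j$ in \eqref{eqn:pi}, and have sizes $\mu_j\deg(p_j)$. For $x,y\in\Omega$, put
$$
\rho(x,y):=\sum_a\frac{\#\{\gamma\in\Gamma:\ \Gamma_a\gamma x\neq\Gamma_a\gamma y\}}{|\Gamma|}.
$$
This function is symmetric and $\Gamma$-invariant, and it satisfies the triangle inequality. Note that $\pi_a(f)$ is the proportion of pairs in $\Omega^2$ whose entries lie in different $\Gamma_a$-orbits. Therefore
\begin{equation}
\label{eqn:mean}
\Pi(f)=\frac1{m^2}\sum_{x,y\in\Omega}\rho(x,y).
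\end{equation}

\subsection*{Intersection numbers}

Let $Y\to B$ be a morphism from a smooth projective surface to a smooth curve. We allow $Y$ to be disconnected, provided each component dominates $B$.

Let $\mu_\Theta$ denote the multiplicity of a fiber component $\Theta$ in its fiber. Write a vertical divisor as $E=\sum c_\Theta\mu_\Theta\Theta$. Each $\Theta$ has intersection number zero with its fiber, and so
\begin{equation}
\label{eqn:energy}
-E^2=\sum_{\{\Theta,\Theta'\}}(c_\Theta-c_{\Theta'})^2\,\mu_\Theta\mu_{\Theta'}\,\Theta\cdot\Theta',
\end{equation}
the sum being over unordered pairs of distinct fiber components. Put $|E|:=\sum|c_\Theta|\mu_\Theta\Theta$. For vertical divisors $E_1,E_2$, formula \eqref{eqn:energy} gives
\begin{equation}
\label{eqn:abs}
-|E_1-E_2|^2\ \le\ -(E_1-E_2)^2\ \le\ -2E_1^2-2E_2^2 .
\end{equation}

Suppose that a $\mathbb Q$-divisor $A$ is orthogonal to the fiber class on each component of $Y$. By the Hodge index theorem, the intersection form is negative semidefinite on such divisors. Hence
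\begin{equation}
\label{eqn:hodge}
A^2\le0\quad\text{and}\quad (A\cdot E)^2\le(-A^2)(-E^2)
\end{equation}
for every vertical $E$.

\section{Fibered surfaces: vertical divisors}
\label{sect:vert}

In this section and the next, $t=f\in\bC(s)(u)$ is primitive, of degree $m\ge2$.

Let $S$ be a smooth projective model of $\bC(s,u)$ such that
$$
(s,t):S\to\bP^1\times\bP^1
$$
is a morphism that contracts no $(-1)$-curve. Let $C$ and $F$ be general fibers of $s$ and $t$, respectively. The curve $C$ is rational. The curve $F$ is connected, since $f$ is primitive; let $g$ be its genus. The ramification divisor $R$ of $(s,t)$ satisfies
$$
R\sim K_S+2C+2F .
$$
Put
$$
H:=R\cdot F=2g-2+2m>0,\quad\text{and note that}\quad R\cdot C=2m-2 .
$$

\begin{lemm}
\label{lemm:nef}
The divisor $R$ is nef, and
$$
R^2\le4H,\qquad e(S)\le4H+4,
$$
where $e$ denotes the topological Euler characteristic.
\end{lemm}

\begin{proof}
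Let $\Theta\subset S$ be an irreducible curve. If $\Theta^2\ge0$, then $R\cdot\Theta\ge0$, because $R$ is effective. If $\Theta^2<0$, then either $K_S\cdot\Theta\ge0$, or $\Theta$ is a $(-1)$-curve and $(C+F)\cdot\Theta\ge1$. In both cases $R\cdot\Theta\ge0$.

It follows that
$$
0\le R^2=K_S^2+4H-8 .
$$
The surface $S$ is rational and is not $\bP^2$. So $K_S^2\le8$ and $e(S)=12-K_S^2$, which gives both inequalities.
\end{proof}

A {\em signed divisor} is a divisor on $S$ of the form
$$
E=\sum\pm\,\Theta,
$$
where $\Theta$ runs over the components of multiplicity one of the reducible fibers of $t$, and the signs are arbitrary.

\begin{prop}
\label{prop:euler}
Every signed divisor satisfies $-E^2\le24H$.
\end{prop}

\begin{proof}
Let $F_a$ be the fiber of $t$ over $a$ and $A_a$ its reduction. Let $M_a$ be the sum of the Milnor numbers of the singular points of $A_a$. We have
$$
e(A_a)=-A_a\cdot(A_a+K_S)+M_a,\qquad e(F)=-K_S\cdot F_a,
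$$
and thus
\begin{equation}
\label{eqn:defect}
e(A_a)-e(F)=M_a-A_a^2+K_S\cdot(F_a-A_a).
\end{equation}
By Lemma~\ref{lemm:nef}, the sum of the left-hand sides over all $a$ is
$$
e(S)-2e(F)=e(S)+2H-4m\le6H+4-4m .
$$

Every multiple component $\Theta$ of $F_a$ satisfies $K_S\cdot\Theta\ge-C\cdot\Theta$. If $\Theta^2<0$, this follows from the choice of $S$. If $\Theta^2=0$, then $F_a=\mu\Theta$ with $\mu\ge2$, and the even integer $K_S\cdot\Theta=(2g-2)/\mu$ is nonnegative. Since $\sum_a(F_a-A_a)\le R$, we get
$$
\sum_aK_S\cdot(F_a-A_a)\ge-R\cdot C=2-2m .
$$
Summing \eqref{eqn:defect}, we find
\begin{equation}
\label{eqn:six}
\sum_a(M_a-A_a^2)\le6H .
\end{equation}

Let $E_a$ be the part of $E$ in $F_a$. We apply \eqref{eqn:energy} to $E_a$, and also to $A_a$, for which $c_\Theta=1/\mu_\Theta$. There are three kinds of pairs $\{\Theta,\Theta'\}$:
\begin{itemize}
\item If both components are multiple, the contribution to $-E_a^2$ is zero.
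\item If $\mu_\Theta=1$ and $\mu_{\Theta'}=\mu\ge2$, the contribution is $\mu\,\Theta\cdot\Theta'$. This is at most four times the contribution $(1-1/\mu)^2\mu\,\Theta\cdot\Theta'$ to $-A_a^2$.
\item If both have multiplicity one, the contribution is at most $4\,\Theta\cdot\Theta'$. The sum of these intersection numbers is at most the sum of the $\delta$-invariants of $A_a$, hence at most $M_a$.
\end{itemize}
So $-E_a^2\le4(M_a-A_a^2)$, and we conclude by \eqref{eqn:six}.
\end{proof}

\section{Fibered surfaces: the diagonal}
\label{sect:diag}

Here we prove the key inequality. We use the convention $0^{-2}=\infty$.

\begin{prop}
\label{prop:key}
For every $x\in\Omega$,
$$
\sum_{y\in\Omega,\ y\neq x}\rho(x,y)^{-2}\ \ge\ \frac1{3072}.
$$
\end{prop}

The proof is given at the end of the section, after three lemmas.

\subsection*{Semistable model}

By semistable reduction \cite{KKMS}, there exist a finite cover $B\to\bP^1_t$, of degree $b$, and a smooth projective surface $S'$, birational to $S\times_{\bP^1}B$, such that:
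\begin{itemize}
\item $S'\to B$ is a morphism with reduced simple normal crossing fibers;
\item $s:S'\to\bP^1$ is a morphism.
\end{itemize}
A $(-1)$-curve in a fiber meets the rest of that fiber transversally at one point. Contracting such a curve, when $s$ is constant on it, preserves both properties. So we may assume that $S'\to\bP^1\times B$ contracts no $(-1)$-curve.

Let $R'$ be the ramification divisor of this morphism. Let $C'$ and $F'$ be the fiber classes of $s$ and of $S'\to B$, and put $\omega:=K_{S'/B}$. Then
$$
R'\sim\omega+2C',\qquad R'\cdot F'=H .
$$

\begin{lemm}
\label{lemm:semistable}
The divisor $R'$ is nef, and
$$
(R')^2\le4bH,\qquad R'\cdot C'\le2bm .
$$
\end{lemm}

\begin{proof}
As $R'$ is effective, it suffices to test it on irreducible curves $\Theta$ with $\Theta^2<0$. If $\Theta$ dominates $B$, then adjunction and the Hurwitz formula give $\omega\cdot\Theta\ge-\Theta^2>0$. If $\Theta$ is vertical, then either $\omega\cdot\Theta\ge0$, or $\Theta$ is a $(-1)$-curve and $C'\cdot\Theta\ge1$. So $R'$ is nef.

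Let $N$ be the normalization of $S\times_{\bP^1}B$, with its finite morphism $q:N\to S$. The ramification divisor $R_N$ of $N\to\bP^1\times B$ equals $q^*R$, plus the ramification divisor of $q$, minus the pullback of the ramification divisor of $B\to\bP^1$. Consider a prime divisor of $N$ that lies over a fiber component of multiplicity $\mu$ and over a point of $B$ of ramification index $e$. With $d=\gcd(e,\mu)$, the last two terms contribute
$$
\Big(\frac ed-1\Big)-(e-1)\frac{\mu}{d}\ \le\ 0 .
$$
Hence $R_N\le q^*R$.

Choose a smooth projective model $T$ that dominates $N$ and $S'$, with morphisms $\tau:T\to S$ and $\tau':T\to S'$. The divisor $\tau'^*R'$ is bounded above by the ramification divisor of $T\to\bP^1\times B$, whose pushforward to $N$ is $R_N$. Therefore
$$
Z:=\tau^*R-\tau'^*R'
$$
has effective pushforward to $N$. Also, $-Z$ is nef over $N$. By the negativity lemma \cite[Lemma 3.39]{KMori}, these two properties imply that $Z$ is effective. Since $R$, $R'$, and $C$ are nef, we obtain
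$$
(R')^2\le\tau'^*R'\cdot\tau^*R\le bR^2\le4bH,\qquad R'\cdot C'\le b\,R\cdot C\le2bm .
\qedhere
$$
\end{proof}

For a signed divisor $E$, put $E':=\tau'_*\tau^*E$. This is a vertical divisor on $S'$. Self-intersection does not decrease under birational pushforward, so Proposition~\ref{prop:euler} yields
\begin{equation}
\label{eqn:eprime}
-(E')^2\le24\,bH .
\end{equation}

\subsection*{Fiber square}

The following modification is, near the diagonal, Knudsen's stabilization \cite{Knu}.

\begin{lemm}
\label{lemm:square}
There is a projective birational morphism $\cX\to S'\times_BS'$, which is an isomorphism over the smooth locus, such that the strict transform $\Delta\subset\cX$ of the diagonal has the following properties:
\begin{enumerate}
\item $\Delta\simeq S'$ is a Cartier divisor, with normal bundle $-\omega$;
\item $\pr_1^*V=\pr_2^*V$ in a neighborhood of $\Delta$, for every vertical divisor $V$ on $S'$.
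\end{enumerate}
\end{lemm}

\begin{proof}
Blow up, one after another, the strict transforms of the surfaces $\Theta\times\Theta$, where $\Theta$ runs over the components of the singular fibers of $S'\to B$. Over the smooth locus these surfaces are Cartier divisors, and nothing changes there.

Let $p$ be a node of a fiber. Near $(p,p)$, the threefold $S'\times_BS'$ is given by $x_1y_1=x_2y_2$. Two of the centers pass through this point, namely $\{x_1=x_2=0\}$ and $\{y_1=y_2=0\}$. By symmetry, we may assume that the former is blown up first. The result is smooth, so the later blowups do not affect it. The strict transform of the diagonal lies in the chart with coordinates $x_1,z,y_2$, where
$$
x_2=zx_1,\qquad y_1=zy_2,\qquad\Delta=\{z=1\}.
$$
Thus $\Delta$ is Cartier and isomorphic to $S'$. Its normal bundle agrees with $-\omega$ away from the finitely many nodes, hence everywhere.

Property (2) is clear away from the nodes. At a node it holds because $z$ is a unit along $\Delta$.
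\end{proof}

Let $F_\eta$ be the generic fiber of $t$, a smooth projective curve over $\bC(t)$. The curve
$$
\{s\circ\pr_1=s\circ\pr_2\}\subset F_\eta\times F_\eta
$$
is reduced. Its irreducible components other than the diagonal are indexed by the $\Gamma$-orbits $O$ of ordered pairs of distinct elements of $\Omega$. Write $|O|=m\nu_O$. The component indexed by $O$ has degree $\nu_O$ over each factor. We denote by $\rho_O$ the value of $\rho$ on $O$.

Let $Z_O\subset\cX$ be the closure of the base change of this component to $\bC(B)$; it may be reducible. Put
$$
R_O:=\Delta\cdot Z_O,\qquad h_O:=R_O\cdot F'.
$$
Here $R_O$ is an effective divisor on $\Delta=S'$. We claim that
\begin{equation}
\label{eqn:sum}
\sum_OR_O\le R',\qquad\sum_Oh_O=H .
\end{equation}

Indeed, at the generic point of any curve in $S'$ the morphism $S'\to B$ is smooth. After a change of coordinate on $\bP^1$, we may assume that $s$ is regular there. Divide $s\circ\pr_1-s\circ\pr_2$ by a local equation of $\Delta$. The quotient vanishes on all $Z_O$. Its restriction to $\Delta$ is the relative derivative of $s$, which is a local equation of $R'$. This proves the inequality. Over the generic point of $B$, the divisor of the quotient is exactly $\sum Z_O$. So the horizontal parts of $\sum R_O$ and $R'$ agree, which gives the equality.

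\subsection*{Index inequality}

Put
$$
\ell_O:=\frac1b\,R'\cdot R_O+4h_O\ \ge0 .
$$
By Lemma~\ref{lemm:semistable} and \eqref{eqn:sum},
\begin{equation}
\label{eqn:ell}
\sum_O\ell_O\le8H .
\end{equation}

\begin{lemm}
\label{lemm:orbit}
For every orbit $O$,
$$
h_O\,(\rho_O-4)\le\sqrt{96\,H\,\nu_O\,\ell_O}.
$$
\end{lemm}

\begin{proof}
We first choose a signed divisor. Each signed divisor $E$ determines $\Gamma_a$-invariant functions
$$
c_a:\Omega\to\{0,\pm1\},
$$
whose value on an orbit is the coefficient in $E$ of the corresponding component of $F_a$. Put
$$
P(E):=\sum_a\frac1{|O|}\sum_{(x,y)\in O}|c_a(x)-c_a(y)| .
$$
Choose the signs independently and uniformly at random. If $x$ and $y$ lie in different $\Gamma_a$-orbits, then $|c_a(x)-c_a(y)|$ has expectation $1$, unless both orbits correspond to multiple components. By the Hurwitz formula,
\begin{equation}
\label{eqn:hurwitz}
\sum_a\ \sum_{j:\ \mu_j\ge2}\mu_j\deg(p_j)\le2(2m-2)<4m .
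\end{equation}
The first entry of a pair in $O$ is equidistributed in $\Omega$. So the expectation of $P(E)$ is at least $\rho_O-4$. We fix $E$ with
$$
P(E)\ge\rho_O-4 .
$$

Let $W$ be the disjoint union of resolutions of the components of $Z_O$. Let $D$ be the pullback of $\Delta$ to $W$. Let $C_W$ and $F_W$ be the pullbacks of $C'$ and $F'$; these do not depend on the projection used. Put
$$
A:=D-\frac{h_O}{m\nu_O}\,C_W,\qquad\Phi:=|\pr_1^*E'-\pr_2^*E'| .
$$
We have $D\cdot F_W=h_O$ and $C_W\cdot F_W=m\nu_O$. The geometric components of the generic fiber of $Z_O\to B$ are conjugate over $\bC(t)$. They therefore have the same degree over the $s$-line and the same intersection number with the diagonal. Hence $A$ is orthogonal to $F_W$ on each component of $W$, and \eqref{eqn:hodge} applies to $A$ and $\Phi$. We compute its three terms.

\smallskip

$\bullet$ By Lemma~\ref{lemm:square}(2), the supports of $D$ and $\Phi$ are disjoint, so $D\cdot\Phi=0$. The number $C_W\cdot\Phi$ is the degree of $\Phi$ over the generic point of the $s$-line. There, $E'$ is the pullback of $E$, and $W$ is a cover of degree $b$ of the smooth $\bC(s)$-curve attached to the $\Gamma$-set $O$. The points of this curve over $t=a$ correspond to the $\Gamma_a$-orbits on $O$. If such a point has ramification index $e$ over $t=a$, and its orbit contains $(x,y)$, then it has coefficient $e\,|c_a(x)-c_a(y)|$ in $|\pr_1^*E-\pr_2^*E|$. The size of the orbit is $e$ times the degree of the point. Thus $C_W\cdot\Phi=b\,|O|\,P(E)$, and
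$$
A\cdot\Phi=-b\,h_O\,P(E).
$$

$\bullet$ By Lemma~\ref{lemm:square}(1) and the projection formula,
$$
D^2=-\omega\cdot R_O,\qquad D\cdot C_W=C'\cdot R_O .
$$
We have $\omega\cdot R_O\le R'\cdot R_O$, and $C'\cdot R_O\le C'\cdot R'\le2bm$. So
$$
-A^2=\omega\cdot R_O+\frac{2h_O}{m\nu_O}\,C'\cdot R_O\le b\,\ell_O .
$$

$\bullet$ Both projections $W\to S'$ have degree $\nu_O$. By \eqref{eqn:abs} and \eqref{eqn:eprime},
$$
-\Phi^2\le-4\nu_O(E')^2\le96\,bH\nu_O .
$$

Now \eqref{eqn:hodge} gives $h_O^2\,P(E)^2\le96\,H\nu_O\ell_O$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The sum in question is
$$
\Sigma:=\sum_O\nu_O\,\rho_O^{-2}.
$$
If some $\rho_O<8$, then $\Sigma>1/64$. Otherwise $\rho_O-4\ge\rho_O/2$ for all $O$. We combine \eqref{eqn:sum}, Lemma~\ref{lemm:orbit}, the Cauchy--Schwarz inequality, and \eqref{eqn:ell}:
$$
H=\sum_Oh_O\le2\sqrt{96H}\,\sum_O\frac{\sqrt{\nu_O}}{\rho_O}\sqrt{\ell_O}\le2\sqrt{96H}\,\sqrt{\Sigma}\,\sqrt{8H}.
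$$
Thus $3072\,\Sigma\ge1$.
\end{proof}

\section{Reducible fibers}
\label{sect:red}

We now prove Theorem~\ref{thm:bertini}. For $m=1$ we have $\Pi(f)=0$, so let $m\ge2$.

If $\Gamma$ is doubly transitive, then $\rho$ takes a single value $r$ on pairs of distinct elements. By \eqref{eqn:mean} and Proposition~\ref{prop:key},
$$
\Pi(f)\le r\le\sqrt{3072\,(m-1)}\le56\,m^{1/2}.
$$

In general, we use $\Gamma$-invariant partitions $\mathcal P$ of $\Omega$ into blocks. Let $\Pi_{\mathcal P}$ be the mean of $\rho(x,y)$ over all ordered pairs in a common block, including the pairs with $x=y$.

\begin{lemm}
\label{lemm:blocks}
There is a $\Gamma$-invariant partition $\mathcal P$, with blocks of size at least $2$, such that
$$
\Pi_{\mathcal P}\le179\,m^{3/4}.
$$
\end{lemm}

\begin{proof}
Fix $x_0\in\Omega$, and let $r_1\le\dots\le r_{m-1}$ be the values $\rho(x_0,y)$ for $y\neq x_0$. Put
$$
\theta_j:=\min\Big(\sqrt{3m},\ \frac{3m}j\Big).
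$$
Then
$$
\sum_j\theta_j^2\le\int_0^\infty\min\Big(3m,\frac{9m^2}{\xi^2}\Big)\,d\xi=2(3m)^{3/2}.
$$
By Proposition~\ref{prop:key}, there is an index $j$ with
$$
r_j^2\theta_j^2\le3072\cdot2(3m)^{3/2},\quad\text{so that}\quad r_j\theta_j\le179\,m^{3/4}.
$$

Join distinct $x,y\in\Omega$ by an edge if $\rho(x,y)\le r_j$. This graph is $\Gamma$-invariant, and regular of some valency $v\ge j$. Let $\mathcal P$ be its partition into connected components. We bound $\Pi_{\mathcal P}$ in two ways.

Along a shortest path, the closed neighborhoods of every third vertex are disjoint. So each component has diameter at most $3m/v$. The triangle inequality gives
$$
\Pi_{\mathcal P}\le\frac{3m}{v}\,r_j .
$$

Next, fix $a$, and suppose that the block of $x$ is not contained in the orbit $\Gamma_ax$. As the block is connected, some edge leaves this orbit. Translating by $\Gamma_a$, we find such an edge that starts at $x$. So the proportion of these $x$ in $\Omega$ is at most $v$ times the proportion of edges that join different $\Gamma_a$-orbits. Summing over $a$, we get
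$$
\Pi_{\mathcal P}\le v\,r_j .
$$

It remains to note that $\min(v,3m/v)\le\theta_j$.
\end{proof}

An invariant partition $\mathcal P$ corresponds to a field between $\bC(s,t)$ and $\bC(s,u)$. By L\"uroth's theorem over $\bC(s)$, this field has the form $\bC(s,\bar u)$. Write $t=\bar f(s,\bar u)$. The function $\bar f$ is primitive, and its degree is the number of blocks.

\begin{lemm}
\label{lemm:descent}
We have $\Pi(f)\le\Pi(\bar f)+\Pi_{\mathcal P}$.
\end{lemm}

\begin{proof}
Fix $a$. Let $\bar w_i$ be the relative sizes of the $\Gamma_a$-orbits on the set of blocks. The $\Gamma_a$-orbits on $\Omega$ above the $i$-th of these have relative sizes $\bar w_i\lambda_{ij}$, where $\sum_j\lambda_{ij}=1$. By transitivity, the orbit with indices $i,j$ occupies the fraction $\lambda_{ij}$ of each block that it meets. Then
$$
\pi_a(f)-\pi_a(\bar f)=\sum_i\bar w_i^2\Big(1-\sum_j\lambda_{ij}^2\Big)\le\sum_i\bar w_i\Big(1-\sum_j\lambda_{ij}^2\Big).
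$$
The right-hand side is the proportion of pairs in a common block that lie in different $\Gamma_a$-orbits. Its sum over $a$ is $\Pi_{\mathcal P}$.
\end{proof}

Take $\mathcal P$ as in Lemma~\ref{lemm:blocks}. Then $\bar f$ has degree at most $m/2$. By induction on $m$,
$$
\Pi(f)\le450\,(m/2)^{3/4}+179\,m^{3/4}\le450\,m^{3/4}.
$$
This completes the proof of Theorem~\ref{thm:bertini}.

\begin{rema}
If $f^*(a)$ is supported on at least two closed points, then $\pi_a(f)\ge1/m$. So a primitive $f$ has at most $450\,m^{7/4}$ such values $a$, whatever its degree in $s$.
\end{rema}

\section{Splitting substitutions}
\label{sect:final}

This section contains the proof of Theorem~\ref{thm:main}. Put
$$
L:=\bC(\beta_1,\beta_2),\qquad\beta_j^2=b_j,\qquad G:=\Gal(L/k)\simeq C_2^2 .
$$
The generic fiber of $X$ has class
$$
\alpha=(b_1P_1,\,b_2P_2)\in\Br(k(t)).
$$
Its residue is $b_1$ on the set $\Lambda_1$ of roots of $P_2$, and $b_2$ on the set $\Lambda_2$ of roots of $P_1$. Since $n$ is even, the fiber at infinity is smooth, and there are no other residues. The assertions about the singular fibers are visible from the equation of $X$.

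\

\noindent
{\em Step 1. Large fields.}
We use the well-known deformation argument, cf.\ \cite{Yan,Kol}. Let $K\supset k$ be large. As $X$ is smooth and has a $K$-point, $X(K)$ is Zariski dense. Choose $t_0\in K$ such that the fiber over $t_0$ is smooth and has a $K$-point.

Let $Q\in k[u]$ be the minimal polynomial of $\theta:=\beta_1+\beta_2$, and put $L_K:=L\otimes_kK$. Consider the $K$-scheme given by
$$
Q(\theta_a)=\frac{\varepsilon}{a-t_0},\qquad a\in\Lambda_1\cup\Lambda_2,
$$
in the unknowns $\varepsilon\in K$ and $\theta_a\in L_K$. It is \'etale over the $\varepsilon$-line at the $K$-point $\varepsilon=0$, $\theta_a=\theta$. Since $K$ is large, there is a $K$-point at which $\varepsilon\neq0$ and each $\theta_a$ generates the algebra $L_K$. Put
$$
f:=t_0+\frac{\varepsilon}{Q(u)} .
$$
The fibers of $f$ over $\Lambda_1\cup\Lambda_2$ are isomorphic to $\mathrm{Spec}(L_K)$. By \eqref{eqn:res}, the class $f^*\alpha$ has no residues, so it is constant. It vanishes at $u=\infty$, where $f=t_0$. This proves (1).

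\

\noindent
{\em Step 2. Symmetry of the fibers.}
Let $t=f\in k(u)$ have degree $m\ge1$, and assume that $f^*\alpha$ has no residues. By L\"uroth's theorem, the algebraic closure of $\bC(t)$ in $L(u)$ has the form $\bC(w)$. Let $m'\le m$ be the degree of $w$ in $u$.

The group $G$ acts on $L(u)$, fixing $u$, and it preserves $\bC(w)$. So $w$ is a $G$-equivariant rational map $\bA^3\dashrightarrow\bP^1$. By going down, $G$ has a fixed point on $\bP^1$, and hence acts on $\bP^1$ through a cyclic group. Therefore there exist $\sigma\in G$ and $j\in\{1,2\}$ with
\begin{equation}
\label{eqn:sigma}
\sigma(w)=w,\qquad\sigma(\beta_j)=-\beta_j .
\end{equation}

Call a closed point $p\in\bP^1_L$ {\em simple} if $f(p)\in\Lambda_j$ and $f$ is unramified at $p$. By the Hurwitz formula, as in \eqref{eqn:hurwitz}, the simple points have total degree greater than $(n-4)m$.

Let $p$ be simple, with image $p_0\in\bP^1_k$. By \eqref{eqn:res}, the element $b_j$ is a square in $k(p_0)$. So $\beta_j$ lies in the subfield $k(p_0)$ of $L(p)$. If $\sigma$ fixed $p$, it would act on $L(p)$ over $k(p_0)$, contradicting \eqref{eqn:sigma}. Thus $p$ and $\sigma(p)$ are distinct points of the same degree. They lie in the same fiber of $w$, over a point of $\bP^1(\bC)$. We conclude that
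$$
\deg(p)\le m'/2 .
$$

\

\noindent
{\em Step 3. Restriction to a line.}
The field $\bC(w)$ is algebraically closed in $L(u)$. So, for general $c\in\bC$, the surface $\{w=c\}\subset\bA^2\times\bP^1_u$ is integral, of degree $m'$ over the $(\beta_1,\beta_2)$-plane. Fix such a $c$.

Restricting $w$ to a general line in this plane, with coordinate $s$, we obtain $w_0\in\bC(s)(u)$ of degree $m'$. By Bertini's theorem, $w_0^*(c)$ is a single reduced point. This shows that $w_0$ is primitive. Otherwise $w_0$ would factor through a self-map of $\bP^1_\bC$ of degree at least $2$, and each of its fibers over $\bP^1(\bC)$ would be reducible or nonreduced.

On a general line, the finitely many simple points specialize to reduced, pairwise disjoint divisors, along which $w_0$ is unramified. Their components have weights at most $1/2$ in the sense of \eqref{eqn:pi}. The sum of these weights exceeds $(n-4)m/m'\ge n-4$. By Theorem~\ref{thm:bertini},
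$$
\frac{n-4}{2}\le\Pi(w_0)\le450\,m^{3/4}.
$$
This proves (2).

\

\noindent
{\em Step 4. Rational points.}
Suppose that the fiber over $t\in\bP^1(k)$ is smooth and has a $k$-point. The smooth fibers over $\bP^1(\bC)$ are isomorphic to the conic $x^2=b_1y^2+b_2z^2$, which has no $k$-points. So $t$ is a rational function of $b_1,b_2$ of some degree $d\ge1$. On the projective plane with affine coordinates $\beta_1,\beta_2$, it has degree $2d$.

Let $\bC(w)$ be the algebraic closure of $\bC(t)$ in $L$, and let $d'\le2d$ be the degree of $w$. As in Step 2, there exist $\sigma$ and $j$ satisfying \eqref{eqn:sigma}.

Let $\Theta$ be a curve of multiplicity one in the divisor of zeros of $t-a$, where $a\in\Lambda_j$. It is not one of the three coordinate lines, since functions in $k$ have even order along those. So $L/k$ is unramified along $\Theta$, and $b_1,b_2$ are units there. The class $\alpha(t)\in\Br(k)$ is zero, and its residue along the image of $\Theta$ is $b_j$. As before, this forces $\sigma(\Theta)\neq\Theta$, so that $\deg(\Theta)\le d'/2$. By the Hurwitz formula on a general line, such curves have total degree greater than $2d(n-4)$. In particular, $d'\ge2$.

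Choose an integral member $Y$ of the pencil defined by $w$. Pairs of distinct points of $Y$ form an irreducible variety, which dominates the dual plane. By Bertini's theorem, the projection of $Y$ from a general point has doubly transitive monodromy.

Choose coordinates $s,u$ on the plane such that $s$ is this projection. Then $w\in\bC(s)(u)$ is primitive, of degree $d'$. Its Galois group contains the monodromy group just considered, so it is doubly transitive. By Theorem~\ref{thm:bertini},
$$
\frac{n-4}{2}\le\Pi(w)\le56\sqrt{2d}.
$$
This proves (3), and completes the proof of Theorem~\ref{thm:main}.

\begin{rema}
Steps 2 and 3 use only the residues of $\alpha$ along $\Lambda_1\cup\Lambda_2$. So the bound in (2) holds for every class with these residues. An example is
$$
(b_1,P_2(t))+(b_2,P_1(t)),
$$
which vanishes at every $t\in\bC\setminus(\Lambda_1\cup\Lambda_2)$, as in Serre's version of the problem.
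\end{rema}

\begin{rema}
The surface $X$ is the generic twist, in the sense of \cite{DR}, of the complex rational surface
$$
Y:\quad x^2=P_1(t)\,y^2+P_2(t)\,z^2,
$$
on which $G=C_2^2$ acts by changing the signs of $y$ and $z$. This action has fixed points. The $k$-points of $X$ correspond to equivariant rational maps $\bA^2\dashrightarrow Y$, where $G$ acts on $\bA^2$ by sign changes. By (3), the degree of such a map, if it is nonconstant, grows at least quadratically in $n$. We do not know whether nonconstant maps exist for large $n$ and general $P_1,P_2$. If they do not, then $X$ is a counterexample to {\bf (U)}.
\end{rema}

\end{document}
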